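\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{On the connectivity threshold for linkages in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is $k$-linked if any $k$ disjoint ordered pairs of vertices can be joined by vertex-disjoint paths. In 2021, Gir\~ao, Popielarz and Snyder constructed $(5k/2-1)$-connected tournaments that are not $k$-linked. We show that $5/2$ is not the right constant, by constructing $(38k/15-O(1))$-connected tournaments that are not $k$-linked, even fractionally. Further, we prove that every $\lceil 14k/5\rceil$-connected tournament is fractionally $k$-linked. This requires no degree condition, and it fails for graphs and for semicomplete digraphs, which need connectivity at least $3k-2$. As a consequence, every $(\lceil 14k/5\rceil+2h^2)$-connected tournament that is a composition with $h\ge2$ parts is $k$-linked.
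\end{abstract}

\section{Introduction}

A (di)graph is \textbf{$k$-connected} if it has more than $k$ vertices and remains (strongly) connected whenever fewer than $k$ vertices are deleted. It is \textbf{$k$-linked} if it has at least $2k$ vertices and, for all distinct vertices $x_1,\ldots,x_k,y_1,\ldots,y_k$, it contains disjoint paths $P_1,\ldots,P_k$ with $P_i$ running from $x_i$ to $y_i$. Bollob\'as and Thomason \cite{BT} proved that $22k$-connected graphs are $k$-linked, and Thomas and Wollan \cite{TW} reduced this to $10k$. For digraphs, Thomassen \cite{T91} showed that no amount of connectivity implies even $2$-linkedness.

Tournaments behave more like graphs. Thomassen \cite{T84} proved that there is a least integer $g(k)$ such that every $g(k)$-connected tournament is $k$-linked. K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} obtained $g(k)=O(k\log k)$, and Pokrovskiy \cite{P} obtained $g(k)\le452k$. The constant has since been reduced several times; see for instance \cite{MRWY,BJ}.

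When the minimum out-degree is large, the required connectivity is known exactly. Gir\~ao, Popielarz and Snyder \cite{GPS} proved that $2k+1$ suffices. Zhou and Yan showed that $2k$ does not \cite{ZY1}, and that the out-degree needed at connectivity $2k+1$ has order $k^2$ \cite{ZY2}. The original question, which has no degree condition, remains.

\begin{problem}\label{prob}
Determine $g(k)$ asymptotically.
\end{problem}

Two constants suggest themselves. The first is $5/2$, which comes from the best previous lower bound that we know of.

\begin{theorem}[\cite{GPS}]
For every even $k\ge6$, there are infinitely many $(5k/2-1)$-connected tournaments that are not $k$-linked.
\end{theorem}

The second is $3$. It is well known that $K_{3k-1}$ minus a matching $\{x_iy_i: i\in[k]\}$ is $(3k-3)$-connected and not $k$-linked (see \cite{GPS}). Deleting the arcs $x_iy_i$ from the complete digraph of order $3k-1$ gives a semicomplete digraph with the same two properties.

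Our first result rules out $5/2$. We state it for the multicommodity flow relaxation of linkedness. A \textbf{fractional linkage} of the pairs $(x_1,y_1),\ldots,(x_k,y_k)$ assigns nonnegative values to paths so that the $(x_i,y_i)$-paths have total value $1$ for each $i$, and the paths containing any one vertex have total value at most $1$. A digraph on at least $2k$ vertices is \textbf{fractionally $k$-linked} if any $k$ disjoint pairs have a fractional linkage. Every $k$-linked digraph is fractionally $k$-linked.

\begin{theorem}\label{main1}
For all integers $k\ge60$ and $n\ge10k$, there is a tournament on $n$ vertices with connectivity at least $38k/15-158$ that is not fractionally $k$-linked. In particular, $g(k)>38k/15-158$.
\end{theorem}

The two examples of order $3k-1$ are not fractionally $k$-linked either, since $k$ units of flow would have to pass through $k-1$ vertices. Our second result shows that in tournaments every obstruction of this kind disappears well below $3k$.

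\begin{theorem}\label{main2}
For every positive integer $k$, every $\lceil14k/5\rceil$-connected tournament is fractionally $k$-linked.
\end{theorem}

Thus the fractional threshold for tournaments lies between $2.53k$ and $2.8k+1$ for large $k$, and so it is neither $(5/2+o(1))k$ nor $(3+o(1))k$.

A tournament is a \textbf{composition with $h$ parts} if its vertex set is partitioned into $h$ nonempty sets so that all arcs between any two of them have the same direction. Linkages in compositions were studied by Zhou, Bang-Jensen and Yan \cite{ZBY}. For compositions, a fractional linkage can be rounded.

\begin{corollary}\label{cor}
Let $T$ be a tournament that is a composition with $h\ge2$ parts. If $T$ is $(\lceil14k/5\rceil+2h^2)$-connected, then $T$ is $k$-linked.
\end{corollary}

These results do not solve Problem \ref{prob}. We have not been able to round fractional linkages in arbitrary tournaments, so Theorem \ref{main2} gives no upper bound on $g(k)$ itself. We expect that $g(k)\le(3-\varepsilon)k$ for some $\varepsilon>0$ and all large $k$.

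Section 2 fixes the notation. Section 3 contains the construction for Theorem \ref{main1}. In Section 4 we prove Theorem \ref{main2} and Corollary \ref{cor}.

\section{Basic terminology}

We write $[k]=\{1,\ldots,k\}$. All paths are directed. We write $u\to v$ if $uv$ is an arc, and $A\Rightarrow B$ if $a\to b$ for all $a\in A$ and $b\in B$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$. The subdigraph of $T$ induced by $S$ is $T\langle S\rangle$, and $T\setminus S$ is obtained by deleting $S$. An \textbf{$(A,B)$-path} starts in $A$ and ends in $B$; it may be a single vertex of $A\cap B$. For $v\notin S$, a \textbf{$(v,S)$-fan} is a set of paths from $v$ to $S$ any two of which share only $v$. The vertices of the pairs to be linked are called \textbf{terminals}.

A set $\{v_i:i\in\mathbb Z_N\}$ in a tournament is \textbf{circular} if $v_i\to v_{i+r}$ whenever $1\le r<N/2$. For even $N$, the arcs between $v_i$ and $v_{i+N/2}$ are arbitrary.

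\section{Highly connected tournaments without linkages}

We use the following standard fact.

\begin{fact}\label{fact}
For every $n\ge2q+1$, there is a $q$-connected tournament of order $n$.
\end{fact}

Indeed, the circular tournament of order $2q+1$ is $q$-connected, because after deleting fewer than $q$ vertices each remaining vertex dominates the next one. Adding a vertex with at least $q$ in-neighbours and at least $q$ out-neighbours preserves $q$-connectivity.

\medskip
\noindent\textbf{Proof of Theorem \ref{main1}.}
Let $t=4\lfloor k/60\rfloor$. We construct a tournament $T$ with $15t$ terminal pairs and a set $W$ of $34t$ vertices. For $11t$ of the pairs, each path will need two vertices of $W$, and for the other $4t$ pairs it will need three. Deleting one vertex of $W$ will then give the example.

Take disjoint sets
\[
X_0=\{x^0_i:i\in\mathbb Z_{11t}\},\quad X_1=\{x^1_i:i\in\mathbb Z_{2t}\},\quad X_2=\{x^2_i:i\in\mathbb Z_{2t}\},
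\]
\[
U=\{u_i:i\in\mathbb Z_{2t}\},\quad V=\{v_i:i\in\mathbb Z_{8t}\},\quad M=\{m_i:i\in[7t]\}.
\]
For each vertex $v$ in these sets, take a new vertex $\bar v$, its \textbf{mirror}. We use the same notation for sets, and put $\bar{\bar v}=v$. Let
\[
X=X_0\cup X_1\cup X_2,\quad Y=\bar X,\quad A=U\cup V,\quad W=A\cup\bar A\cup M\cup\bar M.
\]
The terminal pairs are $(x^0_i,\bar x^0_i)$ for $i\in\mathbb Z_{11t}$, and $(x^1_i,\bar x^2_i)$ and $(x^2_i,\bar x^1_i)$ for $i\in\mathbb Z_{2t}$. For $i\in\mathbb Z_{2t}$, let $V_i=\{v_j:j\equiv i\pmod{2t}\}$, so $|V_i|=4$. For $i\in\mathbb Z_{11t}$, let $\pi(i)\in[11t/2]$ be the residue of $i$ modulo $11t/2$. We first place the following arcs.

\begin{itemize}[itemsep=1pt]
\item[(A1)] The sets $U$ and $V$ are circular, and $V_i\Rightarrow\{u_i\}\Rightarrow V\setminus V_i$ for each $i\in\mathbb Z_{2t}$.
\item[(A2)] The sets $X_0,X_1,X_2$ are circular, and $X_1\Rightarrow X_0\cup X_2$. We have $x^0_i\to x^2_j$ if $i\equiv j\pmod4$, and $x^2_j\to x^0_i$ otherwise.
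\item[(A3)] The arcs between $X$ and $W$ are determined by
\begin{align*}
N^+(x^0_i)\cap W&=\bar A\cup(M\setminus\{m_{\pi(i)}\})\cup\{\bar m_{\pi(i)}\},\\
N^+(x^1_i)\cap W&=\{u_{i+r}:1\le r<t\}\cup(V\setminus V_i),\\
N^+(x^2_i)\cap W&=M\cup\bar M\cup\{\bar u_i\}.
\end{align*}
\item[(A4)] For each arc $uv$ placed in (A1)--(A3), we add the arc $\bar v\bar u$.
\end{itemize}

Next, let $Z$ be a set of $n+1-64t\ge76t+1$ new vertices. We complete the tournament $T$ on $X\cup Y\cup W\cup Z$, which has order $n+1$, as follows.

\begin{itemize}[itemsep=1pt]
\item[(B1)] $A\Rightarrow\bar A\Rightarrow M\cup\bar M\Rightarrow A$. The arcs within $M\cup\bar M$ are arbitrary.
\item[(B2)] For $x\in X$ and $y\in Y$, we have $y\to x$ if $(x,y)$ is a terminal pair, and $x\to y$ otherwise.
\item[(B3)] $T\langle Z\rangle$ is $38t$-connected (see Fact \ref{fact}), and $Y\cup\bar A\Rightarrow Z\Rightarrow X\cup A$. Each vertex of $M\cup\bar M$ has at least $38t$ in-neighbours and at least $38t$ out-neighbours in $Z$.
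\end{itemize}

These rules are preserved when all arcs are reversed and every vertex outside $Z$ is exchanged with its mirror. We call this the \textbf{symmetry} of the construction.

\begin{claim}\label{conn}
$T$ is $(38t-7)$-connected.
\end{claim}

\begin{proof}
Let $S=Y\cup\bar A\cup M\cup\bar M$. By (B3), each vertex of $S$ has at least $38t$ out-neighbours in $Z$. It suffices to find a $(v,S)$-fan of size at least $38t-7$ for every $v\in X\cup A$. Indeed, after fewer than $38t-7$ vertices are deleted, every remaining vertex then reaches the remainder of $Z$, which is strongly connected. By symmetry, every remaining vertex is also reached from it.

We first observe that
\begin{equation}\label{match}
\text{there are $13t$ disjoint arcs from $X_0\cup X_2$ to $M\cup\bar M$.}
\end{equation}
To see this, match $x^0_i$ to $\bar m_i$ for $i\in[11t/2]$. Each of the other $11t/2$ vertices of $X_0$ has $7t-1$ out-neighbours in $M$, so these vertices can be matched greedily into $M$. Finally, match the $2t$ vertices of $X_2$ into the $3t$ unused vertices of $M\cup\bar M$.

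\smallskip
\emph{Case 1: $v=x^0_i$.} There are $15t-1$ arcs from $v$ to $Y$ and $17t$ arcs from $v$ to $\bar A\cup M\cup\bar M$. Add the $11t/2-1$ paths $v\,x^0_{i+r}\,\bar m_{\pi(i+r)}$ with $1\le r<11t/2$. The $t/2$ out-neighbours of $v$ in $X_2$ can be matched into the $3t/2$ unused vertices of $\bar M$. This gives a fan of size $38t-2$.

\smallskip
\emph{Case 2: $v=x^1_i$.} There are $15t-1$ arcs from $v$ to $Y$. Since $v$ dominates $X_0\cup X_2$, (\ref{match}) gives $13t$ paths to $M\cup\bar M$. The $9t-5$ arcs from $v$ to $A$, together with the $t-1$ paths $v\,x^1_{i+r}\,u_{i+r+t-1}$ with $1\le r<t$, form a $(v,A)$-fan. As $A\Rightarrow\bar A$ and $|\bar A|=10t$, its paths extend to distinct vertices of $\bar A$. This gives a fan of size $38t-7$.

\smallskip
\emph{Case 3: $v=x^2_i$.} There are $29t-1$ arcs from $v$ to $Y\cup M\cup\bar M$. Moreover, $v$ dominates the $33t/4$ vertices $x^0_j$ with $j\not\equiv i\pmod4$. It also dominates the $3t/4$ vertices $x^2_{i+r}$ with $1\le r<t$ and $4\nmid r$, each of which dominates the other $11t/4$ vertices of $X_0$. So there is a $(v,X_0)$-fan of size $9t$ within $X_0\cup X_2$. Its paths extend to distinct vertices of $\bar A$, since $X_0\Rightarrow\bar A$. This gives a fan of size $38t-1$.

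\smallskip
\emph{Case 4: $v\in A$.} There are $21t$ arcs from $v$ to $\bar A\cup\bar X_0$. Since $v$ dominates $X_0\cup X_2$, (\ref{match}) gives $13t$ paths to $M\cup\bar M$. Let $j\in\mathbb Z_{2t}$ be such that $v\in V_j\cup\{u_j\}$. By (A1), for each $i\ne j$ the vertex $v$ has two out-neighbours $p_i,q_i\in V_i$. Add the paths $v\,p_i\,u_i\,\bar x^2_i$ and $v\,q_i\,x^1_i\,\bar x^1_i$ for all $i\neq j$. This gives a fan of size $34t+2(2t-1)=38t-2$.
\end{proof}

\begin{claim}\label{need}
Let $P$ be a path joining a terminal pair $(x,y)$, with no internal vertex in $X\cup Y$. Then $P$ contains at least two vertices of $W$, and at least three if $x\in X_1\cup X_2$.
\end{claim}

\begin{proof}
By (B2) and (B3), $P$ has internal vertices, and the first and last of them lie in $W$. Call these $a$ and $b$, respectively.

If $x=x^0_i$, then $a$ lies in $N^+(x^0_i)\cap W$ and $b$ lies in the mirror of this set. The two sets are disjoint by (A3), so $a\ne b$.

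If $x=x^1_i$, then $y=\bar x^2_i$, and so $b\in M\cup\bar M\cup\{u_i\}$. By (A1) and (A3), we have $a\in A$ and $u_i\to a$. In particular, $a\ne b$. Since $M\cup\bar M\cup Z\Rightarrow A$, the successor of $a$ on $P$ lies in $(A\cup\bar A)\setminus\{u_i\}$. It is therefore a third vertex of $W$ on $P$. The case $x\in X_2$ follows by symmetry.
\end{proof}

Obtain $T'$ from $T$ by deleting one vertex of $W$. Then $T'$ has order $n$, and by Claim \ref{conn} its connectivity is at least
\[
38t-8\ge\frac{38(k-59)}{15}-8>\frac{38k}{15}-158.
\]
Choose $k-15t$ further disjoint pairs in $Z$, and suppose that the resulting $k$ pairs have a fractional linkage in $T'$. Each terminal is saturated by the paths of its own pair, so no path of positive value has a terminal as an internal vertex. By Claim \ref{need}, the total load on $W\cap V(T')$ is at least $2\cdot11t+3\cdot4t=34t$. But this set has only $34t-1$ vertices, a contradiction. \hfill$\square$

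\section{Proofs of Theorem \ref{main2} and Corollary \ref{cor}}

\subsection{Preliminaries}

Put $c=4k/5$, and let $T$ be a tournament with connectivity at least $2k+c$. Fix disjoint sets $X=\{x_1,\ldots,x_k\}$ and $Y=\{y_1,\ldots,y_k\}$. The tournament $D=T\setminus(X\cup Y)$ is strongly connected. For $i\in[k]$, let
\[
A_i=N^+(x_i)\cap V(D),\qquad B_i=N^-(y_i)\cap V(D),
\]
\[
d_i=1+|N^-(x_i)\cap X|,\qquad d'_i=1+|N^+(y_i)\cap Y|.
\]
The next lemma collects what we need from the connectivity of $T$.

\begin{lemma}\label{cuts}
The following hold.
\begin{enumerate}[label={\rm(\roman*)},itemsep=1pt]
\item $|A_i|\ge c+d_i$ and $|B_i|\ge c+d'_i$ for every $i\in[k]$.
\item For every nonempty $J\subseteq[k]$, both $\bigcup_{j\in J}A_j$ and $\bigcup_{j\in J}B_j$ have at least $c+|J|$ vertices.
\item If $(L,S,R)$ is a partition of $V(D)$ with $L,R\ne\emptyset$ and with no arc from $L$ to $R$, then
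\[
|S|\ge c+\tfrac12\bigl|\{j\in[k]:A_j\cap R=\emptyset\text{ or }B_j\cap L=\emptyset\}\bigr|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), the assertions about the sets $B_i$ follow from those about the sets $A_i$ by reversing all arcs.

(i) The vertex $x_i$ has at least $2k+c$ out-neighbours. At most $k$ of them lie in $Y$, and exactly $k-d_i$ lie in $X$.

(ii) Let $S=\bigcup_{j\in J}A_j$. If $S=V(D)$, we are done, since $T$ has more than $2(2k+c)$ vertices. Otherwise, $S\cup Y\cup\{x_j:j\notin J\}$ separates $\{x_j:j\in J\}$ from $V(D)\setminus S$. Hence $|S|+2k-|J|\ge2k+c$.

(iii) Let $J=\{j:A_j\cap R=\emptyset\}$ and $J'=\{j:B_j\cap L=\emptyset\}$. The set $S\cup Y\cup\{x_j:j\notin J\}$ separates $L\cup\{x_j:j\in J\}$ from $R$, so $|S|\ge c+|J|$. In the same way, $|S|\ge c+|J'|$. Now take the average of the two bounds.
\end{proof}

For $w:V(D)\to\mathbb R_{\ge0}$, the \textbf{weight} of a subdigraph is the sum of $w$ over its vertices. In particular, $w(D)$ is the total weight. Let $\lambda_i$ be the least weight of an $(A_i,B_i)$-path in $D$. The following lemma is the vertex form of the classical duality criterion for multicommodity flows, due to Iri \cite{Iri} and to Onaga and Kakusho \cite{OK}.

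\begin{lemma}\label{dual}
If $\sum_{i=1}^k\lambda_i\le w(D)$ for every $w:V(D)\to\mathbb R_{\ge0}$, then the pairs $(x_i,y_i)$ have a fractional linkage.
\end{lemma}

\begin{proof}
Let $\mu=(\mu_1,\ldots,\mu_k)$, where $\mu_i$ is a probability distribution on the $(A_i,B_i)$-paths of $D$. Let $\ell_\mu(v)$ be the sum over $i$ of the $\mu_i$-probability that the path contains $v$. By the minimax theorem,
\[
\min_\mu\max_v\ell_\mu(v)=\max_{w(D)=1}\min_\mu\sum_vw(v)\ell_\mu(v)=\max_{w(D)=1}\sum_i\lambda_i\le1.
\]
Take an optimal $\mu$, and attach $x_i$ and $y_i$ to the paths of $\mu_i$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\textbf{Sketch of proof.} We verify the condition of Lemma \ref{dual}. The distances from $A_i$ define a family of cuts, indexed by $[0,\lambda_i)$, whose sizes integrate to at most $w(D)$. We show that every pair $j$ enlarges many of these cuts through Lemma \ref{cuts}(iii), unless it has a light path with two vertices. The first and last cuts are handled by Lemma \ref{cuts}(i). There the bound depends on the degrees within $X$ and $Y$, which are about $k/2$ on average. Finally, Lemma \ref{cuts}(ii) limits the loss that occurs when small degrees go with large weights.

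\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
Fix $w:V(D)\to\mathbb R_{\ge0}$, and put $\Lambda=\sum_i\lambda_i$. By Lemma \ref{dual}, it suffices to show that $\Lambda\le w(D)$. We may assume that $w(D)>0$. For $i\in[k]$, define
\[
a_i=\min_{v\in A_i}w(v),\qquad b_i=\min\Bigl\{\lambda_i-a_i,\ \min_{v\in B_i}w(v)\Bigr\}.
\]
Then $a_i,b_i\ge0$ and $a_i+b_i\le\lambda_i$.

\begin{claim}\label{own}
For every $i\in[k]$, we have $w(D)\ge c\lambda_i$ and
\begin{equation}\label{eq:own}
w(D)\ge c\lambda_i+a_id_i+b_id'_i+\frac12\sum_{j=1}^k\bigl(\min\{\lambda_i,\lambda_j\}-a_i-b_i\bigr).
\end{equation}
\end{claim}

\begin{proof}
Suppose first that $a_i+b_i=\lambda_i$. Vertices of $A_i$ have weight at least $a_i$, vertices of $B_i$ have weight at least $b_i$, and vertices of $A_i\cap B_i$ have weight at least $\lambda_i$. Hence Lemma \ref{cuts}(i) gives
\[
w(D)\ge a_i|A_i|+b_i|B_i|\ge c\lambda_i+a_id_i+b_id'_i.
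\]
No term of the sum in (\ref{eq:own}) is positive, so both assertions hold.

Now suppose that $a_i+b_i<\lambda_i$. Then $b_i$ is the least weight of a vertex in $B_i$. For $v\in V(D)$, let $e(v)$ be the minimum of $\lambda_i$ and the least weight of an $(A_i,\{v\})$-path in $D$. Put $s(v)=e(v)-w(v)$. Then
\begin{equation}\label{arc}
s(v)\le e(u)\quad\text{for every arc $uv$ of $D$.}
\end{equation}
For $0\le\tau<\lambda_i$, partition $V(D)$ into
\[
L_\tau=\{v:e(v)\le\tau\},\quad S_\tau=\{v:s(v)\le\tau<e(v)\},\quad R_\tau=\{v:s(v)>\tau\}.
\]
By (\ref{arc}), there is no arc from $L_\tau$ to $R_\tau$. Each vertex $v$ lies in $S_\tau$ for a set of values $\tau$ of measure at most $w(v)$. Therefore
\begin{equation}\label{int}
w(D)\ge\int_0^{\lambda_i}|S_\tau|\,d\tau.
\end{equation}
We have $e(v)=\min\{\lambda_i,w(v)\}$ for $v\in A_i$, and $e(v)=\lambda_i$ for $v\in B_i$. It follows that $A_i\subseteq S_\tau$ when $\tau<a_i$, and that $B_i\subseteq S_\tau$ when $\tau\ge\lambda_i-b_i$. For $\tau$ in the remaining interval $I=[a_i,\lambda_i-b_i)$, a lightest vertex of $A_i$ lies in $L_\tau$ and a lightest vertex of $B_i$ lies in $R_\tau$. So Lemma \ref{cuts}(iii) applies for every $\tau\in I$. Let
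\[
I_j=\{\tau\in I:A_j\cap R_\tau=\emptyset\text{ or }B_j\cap L_\tau=\emptyset\},
\]
and write $|I_j|$ for its measure. By (\ref{int}) and Lemma \ref{cuts},
\begin{equation}\label{sum}
w(D)\ge c\lambda_i+a_id_i+b_id'_i+\frac12\sum_{j=1}^k|I_j|.
\end{equation}
In particular, $w(D)\ge c\lambda_i$.

It remains to bound $|I_j|$. Choose $v\in A_j$ with $s(v)$ largest, and $u\in B_j$ with $e(u)$ smallest. Every $\tau\in I\setminus I_j$ satisfies $e(u)\le\tau<s(v)$. Hence, if $s(v)\le e(u)$, then $|I_j|=\lambda_i-a_i-b_i$. Suppose that $s(v)>e(u)$. Then $u\ne v$, and $uv$ is not an arc by (\ref{arc}). Since $D$ is a tournament, $vu$ is an $(A_j,B_j)$-path. Also $e(u)<\lambda_i$, which implies $w(u)\le e(u)$. Thus
\[
\lambda_j\le w(v)+w(u)\le\lambda_i-s(v)+e(u),
\]
and so
\[
|I_j|\ge\lambda_i-a_i-b_i-\bigl(s(v)-e(u)\bigr)\ge\lambda_j-a_i-b_i.
\]
In both cases $|I_j|\ge\min\{\lambda_i,\lambda_j\}-a_i-b_i$, and (\ref{eq:own}) follows from (\ref{sum}).
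\end{proof}

\begin{claim}\label{deg}
Both $\sum_ia_i(k/2-d_i)$ and $\sum_ib_i(k/2-d'_i)$ are at most $\frac k{10}w(D)$.
\end{claim}

\begin{proof}
For $\tau\ge0$, let $J_\tau=\{i:a_i>\tau\}$, and let $N_\tau$ be the number of vertices of $D$ with weight greater than $\tau$. Suppose that $r=|J_\tau|>0$. Every vertex of $\bigcup_{i\in J_\tau}A_i$ has weight greater than $\tau$, so $N_\tau\ge c+r$ by Lemma \ref{cuts}(ii). Counting the arcs within $\{x_i:i\in J_\tau\}$ gives $\sum_{i\in J_\tau}d_i\ge r+\binom r2\ge r^2/2$. Since
\[
\frac k5(c+r)-r(k-r)=\Bigl(r-\frac{2k}5\Bigr)^2\ge0,
\]
we obtain
\[
\sum_{i\in J_\tau}\Bigl(\frac k2-d_i\Bigr)\le\frac{r(k-r)}2\le\frac k{10}N_\tau.
\]
This also holds when $J_\tau=\emptyset$. Integrating over $\tau\ge0$ proves the first bound. The second is proved in the same way, as every vertex of $B_i$ has weight at least $b_i$.
\end{proof}

Summing (\ref{eq:own}) over $i\in[k]$ and applying Claim \ref{deg}, we get
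\[
\frac{6k}5\,w(D)\ge c\Lambda+\frac12\sum_{i=1}^k\sum_{j=1}^k\min\{\lambda_i,\lambda_j\}.
\]
By Claim \ref{own}, each $\lambda_i$ is at most $w(D)/c$. Hence $\min\{\lambda_i,\lambda_j\}\ge c\lambda_i\lambda_j/w(D)$. With $\rho=\Lambda/w(D)$, it follows that
\[
\frac{6k}5\ge c\Bigl(\rho+\frac{\rho^2}2\Bigr).
\]
As $c=4k/5$, this says that $\rho+\rho^2/2\le3/2$. Therefore $\rho\le1$, as required. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}

Let $S_1,\ldots,S_h$ be the parts of $T$, let $\kappa=\lceil14k/5\rceil+2h^2$, and fix the terminal sets $X$ and $Y$. Call an arc \textbf{inner} if both its ends lie in the same part.

We first show that $T$ remains $\kappa$-connected however its inner arcs are reoriented. Each part $S_p$ has both in-neighbours and out-neighbours outside it, and no vertex is of both kinds. So its out-neighbours form a separating set, and more than $\kappa$ vertices lie outside $S_p$. Hence deleting fewer than $\kappa$ vertices leaves at least two nonempty parts. The tournament formed by these parts is strongly connected, so any two remaining vertices are joined by a path without inner arcs.

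We may therefore make each part transitive, with its vertices of $Y$ first and its vertices of $X$ last, provided that the linkage we find has no inner arcs. Then no inner arc leaves $X$ or enters $Y$. From each part, delete $2h$ non-terminal vertices, or all of them if there are fewer. Let $n_p$ be the number of non-terminal vertices left in $S_p$. By Theorem \ref{main2}, the remaining tournament has a fractional linkage. If one of its paths has several internal vertices in the same part, then the first of them dominates the successor of the last, and the path can be shortened. So we may assume that the internal vertices of each path lie in distinct parts. In particular, no path has an inner arc.

The \textbf{type} of such a path is the sequence of parts containing its vertices. Let $k_{pq}$ be the number of indices $i$ with $x_i\in S_p$ and $y_i\in S_q$. Consider the following system, with one variable $z_\sigma\ge0$ for each type $\sigma$ that has positive value in the fractional linkage:
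\[
\sum_{\sigma\text{ from }S_p\text{ to }S_q}z_\sigma=k_{pq}\quad(k_{pq}>0),\qquad
\sum_{\sigma\text{ with }S_p\text{ internal}}z_\sigma\le n_p\quad(p\in[h]).
\]
This system is feasible. If it has $m$ equations, then a basic feasible solution has at most $m+h$ positive variables. Each variable occurs in exactly one equation. Each equation contains a positive variable, and it contains at least two if one of them is not an integer. Consequently, at most $2h$ variables are not integers.

Round all variables up. This increases the load on $S_p$ by at most $2h$, and does not increase it if $n_p=0$. If $n_p>0$, then $2h$ vertices were deleted from $S_p$, and we now restore them. Thus we can assign to each pair $(x_i,y_i)$ a type with the correct ends, and choose distinct non-terminal vertices for all internal positions of the assigned types. Consecutive parts of a type are completely joined in the forward direction, so these choices give $k$ disjoint $(x_i,y_i)$-paths without inner arcs. \hfill$\square$

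\end{document}
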